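\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\renewcommand{\L}{\boldsymbol{L}}
\newcommand{\II}{I\!I}
\newcommand{\ep}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\title[$C^1$ isometric immersions of mixed type]{Rigidity and flexibility of $C^1$ isometric immersions of mixed type in Lorentz-Minkowski space}
\author{Claude}
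\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Nash--Kuiper theorem, a $C^1$ isometric immersion of a Riemannian manifold need not reflect its curvature. We show that the situation is different at lightlike points of hypersurfaces in Lorentz-Minkowski space. There, every $C^1$ isometric immersion has a second fundamental form, which is determined by the metric, and its Gauss map satisfies the Weingarten formula. We also prove a Nash--Kuiper theorem for metrics of changing type. Together, these results determine the possible $1$-jets along a lightlike set with definite curvature. Smooth two-dimensional metrics are $C^1$-realizable near every non-degenerate lightlike point. In higher dimensions the lightlike set is rigid, and a generic type-changing metric has no $C^1$ realization as a hypersurface, even locally.
\end{abstract}
\maketitle

\section{Introduction}

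Let $\L^{n+1}$ $(n\ge2)$ be the Lorentz-Minkowski space of signature $(+\cdots+-)$. A hypersurface of $\L^{n+1}$ is of \emph{mixed type} if it has spacelike, timelike and lightlike points, as every closed hypersurface does. Its induced metric then changes signature. Two basic questions are which type-changing metrics arise in this way, and how much of the hypersurface the metric determines.

Honda \cite{H} studied both questions for real analytic generic surfaces in $\L^3$. He showed that such metrics are locally realizable, and that there are four or two realizations along a prescribed curve. His genericity condition involves the \emph{lightlike singular curvature} $\kappa_L$, an intrinsic invariant found by Honda, Saji and Teramoto \cite{HST}. For embeddings of type-changing metrics in high codimension, see Rieger \cite{R}.

In this paper we study the two questions for immersions of class $C^1$, in all dimensions. For metrics of constant signature, this is the setting of the $h$-principle. Nash \cite{N} and Kuiper \cite{Ku} proved that short immersions into Euclidean space of higher dimension are limits of $C^1$ isometric ones. Gromov \cite[\S2.4.9]{G} treated non-degenerate metrics in pseudo-Riemannian manifolds, with both spacelike and timelike normal directions available. Boukholkhal \cite{B} treated spacelike hypersurfaces, where ``short'' must be replaced by ``long''. The known Euclidean rigidity theorems need more than $C^1$: a H\"older exponent above $2/3$, or a comparable Sobolev condition, for the Gauss equation \cite{CDS,NN}, and an exponent above $1/2$ for the Levi-Civita connection \cite{DI}. Below these thresholds the range of flexibility is still being extended, see \cite{I}.

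One might therefore expect mixed type hypersurfaces of class $C^1$ to be completely flexible. We prove that curvature survives on the lightlike set, with no assumption beyond $C^1$, while flexibility holds on its complement.

\subsection{Statement of results}

Let $M$ be a smooth $n$-manifold without boundary. By a \emph{metric} we mean a smooth symmetric $2$-tensor $g$ which at each point is positive definite, Lorentzian, or positive semi-definite with one-dimensional kernel. These are the forms which occur on hyperplanes of $\L^{n+1}$. Let $\lambda:=\det g$, computed with respect to an auxiliary Riemannian metric, and let $LD:=\{\lambda=0\}$ be the \emph{lightlike set}. We write $g_f:=\inner{df}{df}$. A \emph{$C^1$ isometric immersion} is a $C^1$ immersion $f:M\to\L^{n+1}$ with $g_f=g$.

Let $p\in LD$, and let $\eta$ be a \emph{null vector}, that is, a generator of $\ker g_p$. The quadratic form
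\[
 \II_\eta:=\sum\Gamma_{ij,k}(p)\,\eta^k\,dx^idx^j,\qquad
 \Gamma_{ij,k}:=\tfrac12(\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij}),
\]
on $T_pM$ is independent of the coordinates (cf.\ Kossowski \cite{Ko}). For a $C^1$ isometric immersion $f$, we write
\[
 L:=df(\eta)=\phi\,\xi,\qquad \phi\in\R\setminus\{0\},\qquad
 \xi\in S:=\{(\theta,1)\,;\,\theta\in\R^n,\ |\theta|=1\}.
\]
Then $df_p(T_pM)=\xi^\perp$. We call the continuous map $\xi:LD\to S$ the \emph{lightlike Gauss map}. If $f$ is $C^2$, then $\II_\eta=\inner{d^2f}{L}$. Our first result shows that no second derivatives are needed.

\begin{introtheorem}\label{thm:A}
Let $f:(M,g)\to\L^{n+1}$ be a $C^1$ isometric immersion, and let $p$ be any lightlike point. In coordinates $x$ centered at $p$, the following hold.
\begin{itemize}
\item[(1)] $\inner{f(x)-f(p)}{L(p)}=\frac12\II_\eta(x,x)+o(|x|^2)$ as $x\to p$ in $M$.
\item[(2)] $\phi(p)\inner{\xi(x)-\xi(p)}{df_p(Y)}=-\II_\eta(x,Y)+o(|x|)$ for all $Y\in T_pM$, as $x\to p$ in $LD$.
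\end{itemize}
In particular, $\xi$ is of class $C^1$ on every smooth submanifold contained in $LD$.
\end{introtheorem}

The second result is a Nash--Kuiper theorem in which the type may change.

\begin{definition}
A $C^1$ immersion $f_0:M\to\L^{n+1}$ is a \emph{subsolution} for $g$ if $g_{f_0}=g+\lambda P$, where $P$ is a continuous symmetric $2$-tensor on $M$ which vanishes on $LD$ and is positive definite elsewhere.
\end{definition}

Thus a subsolution is long on the spacelike part and short on the timelike part.

\begin{introtheorem}\label{thm:B}
Let $f_0$ be a subsolution for $g$, and let $\delta$ be a positive continuous function on $M\setminus LD$. Then there is a $C^1$ isometric immersion $f$ such that $|f-f_0|<\delta$ on $M\setminus LD$, and $f=f_0$, $df=df_0$ on $LD$.
\end{introtheorem}

A lightlike point is \emph{non-degenerate} if $d\lambda\ne0$ there, and \emph{of the first kind} if $d\lambda(\eta)\ne0$. Let $Z$ be an open subset of $LD$ consisting of points of the first kind. It is a smooth hypersurface of $M$. We normalize $\eta$ along $Z$ by $\II_\eta(\eta,\eta)=1/2$, and set
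\[
 \gamma:=g|_{TZ},\qquad A:=\II_\eta|_{TZ}.
\]
The metric $\gamma$ is Riemannian. For $n=2$ we have $A=\kappa_L\gamma$, so $A$ is definite exactly at the points of the first kind which are generic in the sense of \cite{H}.

\begin{definition}
A \emph{strip} along $Z$ is a pair $(c,L)$, where $c:Z\to\L^{n+1}$ is a $C^1$ map with $g_c=\gamma$, and $L=\phi\,\xi$ is a continuous, nowhere zero, lightlike normal field along $c$. It is \emph{compatible} if $\xi$ is of class $C^1$ and
\begin{equation}\label{eq:compat}
 \phi\inner{d\xi(X)}{dc(Y)}=-A(X,Y)\qquad(X,Y\in TZ).
\end{equation}
\end{definition}

\begin{introtheorem}\label{thm:C}
Suppose that $A$ is definite. A strip $(c,L)$ is compatible if and only if every compact subset of $Z$ has a neighborhood in $M$ with a $C^1$ isometric immersion $f$ such that $f=c$ and $df(\eta)=L$ on $Z$.
\end{introtheorem}

For $n=2$, compatible strips depend on two arbitrary continuous functions (Example \ref{ex:strips}). In this dimension local existence needs neither analyticity nor genericity.

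\begin{introtheorem}\label{thm:D}
Let $n=2$. Every non-degenerate lightlike point has a neighborhood which admits a $C^1$ isometric embedding into $\L^3$. Non-degeneracy cannot be omitted: the metric $du^2+(u^2-v^2)\,dv^2$ has no $C^1$ isometric immersion into $\L^3$ on any neighborhood of the origin.
\end{introtheorem}

For $n\ge3$, equation \eqref{eq:compat} is overdetermined. When $A$ is non-degenerate, we denote by $B:=A\gamma^{-1}A$ the associated Riemannian metric on $Z$, and by $\nabla$ its Levi-Civita connection.

\begin{introtheorem}\label{thm:E}
Let $n\ge3$, suppose that $A$ is non-degenerate, and let $p\in Z$.
\begin{itemize}
\item[(1)] The restriction to $Z$ of every $C^1$ isometric immersion is $C^\infty$.
\item[(2)] Suppose that $Z$ is connected, and that $n\ge4$ or $Z$ is compact. Then any two $C^1$ isometric immersions agree on $Z$ up to an isometry of $\L^{n+1}$.
\item[(3)] Suppose that $n\ge4$ and $A$ is definite. A neighborhood of $p$ admits a $C^1$ isometric embedding into $\L^{n+1}$ if and only if, near $p$, the metric $B$ is conformally flat and there is a $1$-form $\alpha$ with
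\begin{equation}\label{eq:codazzi}
 \nabla_iA_{jk}-\nabla_jA_{ik}=\alpha_jB_{ik}-\alpha_iB_{jk}.
\end{equation}
\item[(4)] There is an integer $k=k(n)$ and a closed nowhere dense set of $k$-jets of pairs $(\gamma,A)$ with the following property. If the $k$-jet of $(\gamma,A)$ at $p$ lies outside this set, then no neighborhood of $p$ admits a $C^1$ isometric immersion into $\L^{n+1}$.
\end{itemize}
\end{introtheorem}

Every pair $(\gamma,A)$ occurs, namely for $g=\gamma-2vA+v\,dv^2$. So the local Nash--Kuiper theorem fails at a generic change of signature when $n\ge3$. Exactly one more dimension is needed. Indeed, $g+dz^2$ is Riemannian near $p$ if $dz(\eta)\neq0$, so \cite{Ku} gives a local $C^1$ isometric embedding of $g$ into $\L^{n+2}$. We do not decide the existence problem when $A$ is indefinite.

Finally, we give two global consequences. Both contrast with Euclidean space, where flat tori are $C^1$ surfaces and a sphere can be crumpled into an arbitrarily small ball.

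\begin{introcorollary}\label{cor:F}
Let $M$ be closed, and suppose that all lightlike points of $g$ are non-degenerate. If $g$ admits a $C^1$ isometric immersion into $\L^{n+1}$, then $\II_\eta$ is definite at some lightlike point. In particular, if $n=2$, the Gaussian curvature of $g$ is not bounded below.
\end{introcorollary}

\begin{introcorollary}\label{cor:G}
Let $f:S^n\to\L^{n+1}$, $n\ge3$, be a smooth convex embedding with definite Euclidean second fundamental form. On each of the two components of $LD$, every $C^1$ isometric immersion of $g_f$ agrees with $f$ up to an isometry of $\L^{n+1}$. On the other hand, there are $C^1$ isometric immersions which agree with $f$ on $LD$ and at no other point.
\end{introcorollary}

\subsection{Organization of this paper}
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:korn} contains the main estimate: near a lightlike point, $n$ of the $n+1$ components of $f$ solve a perturbation of the system of linear strain, so Korn's inequality applies. In Section \ref{sec:corr} we construct corrugations whose estimates remain uniform at the lightlike set. In Section \ref{sec:strips} we study compatible strips and extend them to subsolutions. The results above are proved in Section \ref{sec:proofs}.

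\section{Preliminaries}\label{sec:prelim}

Norms $|\cdot|$ refer to the auxiliary metric on $M$ and the Euclidean metric on $\R^{n+1}$. Products of $1$-forms are symmetric products.

\subsection{Lightlike points}
At a lightlike point, the adjugate $\adj(g)$ is a positive multiple of $\eta\otimes\eta$. Since $\II_\eta(X,\eta)=\frac12\sum X^i\eta^j\eta^k\partial_ig_{jk}$, it follows that
\begin{equation}\label{eq:dlambda}
 \II_\eta(\,\cdot\,,\eta)\ \text{is a positive multiple of}\ d\lambda .
\end{equation}
In particular, $p$ is of the first kind if and only if $\II_\eta(\eta,\eta)\ne0$.

\begin{lemma}\label{lem:collar}
Every compact subset of $Z$ has a neighborhood $Z'\times(-v_0,v_0)$, with $Z'\subset Z$ open, on which $\lambda/v$ is smooth and positive, $\eta=\partial_v$ along $Z'$, and
\[
 g=\gamma_v+vG\,dv^2,\qquad \gamma_v=\gamma-2vA+O(v^2),\qquad G|_{v=0}=1 .
\]
Here $\gamma_v$ is a family of Riemannian metrics on $Z'$.
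\end{lemma}

\begin{proof}
By \eqref{eq:dlambda}, there is a positive multiple $v$ of $\lambda$ with $dv(\eta)=1$ on $Z$. Its level sets near $Z$ are Riemannian. Hence there is a unique smooth vector field which is $g$-orthogonal to them and on which $dv$ equals $1$. It equals $\eta$ on $Z$, and its flow gives $g=\gamma_v+vG\,dv^2$. On $Z$ we then have $\II_\eta=-\frac12\partial_v\gamma_v+\frac12G\,dv^2$.
\end{proof}

\subsection{Three known facts}
Let $B_r\subset\R^n$ be the ball of radius $r$ about $0$. We write $\|\cdot\|_r$ for the $L^{2n}$ norm with respect to the normalized Lebesgue measure on $B_r$. For $w:B_r\to\R^n$, let $e(w):=\sum dx^idw^i$ be the symmetric part of $\nabla w$.

\begin{fact}[Korn's inequality, see e.g.\ \cite{CDM}]\label{fact:korn}
If $w\in W^{1,2n}(B_r,\R^n)$ and the mean of $\nabla w$ over $B_r$ is symmetric, then $\|\nabla w\|_r\le C(n)\|e(w)\|_r$.
\end{fact}

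\begin{fact}[Nash \cite{N}, see also \cite{DL}]\label{fact:nash}
Every smooth Riemannian metric on an $n$-manifold is a sum $\sum_j(a_j\,d\ell_j)^2$. Here $\ell_j$ is a smooth function on a coordinate ball, and $a_j$ is smooth with compact support in that ball. The supports are locally finite, and the number of them containing a given point is bounded in terms of $n$.
\end{fact}

\begin{fact}[see \cite{LS}]\label{fact:conf}
A conformal $C^1$ local diffeomorphism between smooth Riemannian manifolds of dimension at least $2$ is smooth.
\end{fact}

\section{Expansion at a lightlike point}\label{sec:korn}

In this section we use linear coordinates $(y^1,\dots,y^n,q)$ on $\L^{n+1}$ in which the metric is $\sum_{a<n}(dy^a)^2+2\,dy^ndq$. The model is the lightlike hyperplane $D_0x:=(x,0)$, with induced metric $g_0:=\sum_{a<n}(dx^a)^2$. For a $C^1$ map $f=(y,q):B_1\to\L^{n+1}$, set
\[
 w=w[f]:=(y^1-x^1,\dots,y^{n-1}-x^{n-1},\,q).
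\]
Then
\[
 g_f-g_0=2e(w)+\sum_{a<n}(dw^a)^2+2\,d(y^n-x^n)\,dw^n .
\]
The component $y^n$ is not part of $w$, but it enters only through a product with $dw^n$. Therefore
\begin{equation}\label{eq:key}
 |2e(w)-(g_f-g_0)|\le C\,|df-D_0|\,|\nabla w| .
\end{equation}
This is what distinguishes a lightlike point. At a spacelike or timelike point, the square of the differential of the omitted component appears instead.

In the next proof we remove a rigid motion at each scale, an idea which goes back to John's work on rotation and strain \cite{J}.

\begin{proposition}\label{prop:korn}
Let $f:B_1\to\L^{n+1}$ be a $C^1$ map with $f(0)=0$ and $df(0)=D_0$. Suppose that $|g_f-g_0|\le C_1|x|^k$ for an integer $k\ge1$.
\begin{itemize}
\item[(a)] There are $C,r_0>0$, depending only on $n,k,C_1$ and a modulus of continuity of $df$, such that $\|\nabla w\|_r\le Cr^k$ and $\sup_{B_r}|w|\le Cr^{k+1}$ for $r\le r_0$.
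\item[(b)] Suppose that $g_f=g_0+h+o(|x|^k)$, where the coefficients of $h$ are homogeneous polynomials of degree $k$. Then there is a homogeneous polynomial map $W$ of degree $k+1$ with $2e(W)=h$ and $w=W+o(|x|^{k+1})$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\mathfrak m\subset\mathfrak{so}(n,1)$ be spanned by the infinitesimal rotations of $(y^1,\dots,y^{n-1})$ and by the infinitesimal null rotations
\[
 \dot y^a=-t_ay^n\quad(a<n),\qquad \dot y^n=0,\qquad \dot q=\sum_{a<n}t_ay^a .
\]
For $X\in\mathfrak m$ and a linear map $D$, let $\Theta(X,D)$ be the skew-symmetric part of the matrix $\nabla w[e^XD]$. Then $\Theta(0,D_0)=0$, and $\partial_X\Theta(0,D_0)$ is an isomorphism of $\mathfrak m$ onto the skew-symmetric $n\times n$ matrices. The implicit function theorem gives a smooth function $X(D)$ such that, near $(0,D_0)$,
\begin{equation}\label{eq:ift}
 X(D_0)=0,\qquad \Theta(X(D),D)=0,\qquad |X-X(D)|\le C|\Theta(X,D)| .
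\end{equation}

Let $D_r$ be the mean of $df$ over $B_r$. For small $r$, set $X_r:=X(D_r)$ and $w_r:=w[e^{X_r}f]$. The mean of $\nabla w_r$ over $B_r$ is symmetric, and $e^{X_r}f$ has the same induced metric as $f$. So Fact \ref{fact:korn} and \eqref{eq:key} give
\[
 \|\nabla w_r\|_r\le Cr^k+C\,\sup_{B_r}|e^{X_r}df-D_0|\ \|\nabla w_r\|_r .
\]
The supremum tends to $0$ with $r$, at a rate controlled by the modulus of continuity of $df$. Hence $\|\nabla w_r\|_r\le Cr^k$ for $r\le r_0$.

Now $\Theta(X_r,D_{r/2})$ is the skew-symmetric part of the mean of $\nabla w_r$ over $B_{r/2}$. By \eqref{eq:ift}, we get $|X_r-X_{r/2}|\le Cr^k$. Since $X_r\to0$ as $r\to0$, summation over dyadic scales gives $|X_r|\le Cr^k$. Consequently
\[
 \|\nabla w\|_r\le\|\nabla w_r\|_r+C|X_r|\le Cr^k .
\]
As $w(0)=0$, Morrey's inequality gives the bound on $|w|$.

(b) By (a), the maps $W_r(x):=r^{-k-1}w(rx)$ are bounded in $W^{1,2n}(B_1)$, and hence precompact in $C^0(\overline{B_1})$. By \eqref{eq:key}, $2e(W_r)\to h$ in $L^{2n}$ as $r\to0$. So every limit $W$ satisfies $2e(W)=h$ and $|W(x)|\le C|x|^{k+1}$. In the sense of distributions,
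\begin{equation}\label{eq:second}
 \partial_i\partial_jW^l=\tfrac12(\partial_ih_{jl}+\partial_jh_{il}-\partial_lh_{ij}).
\end{equation}
Thus $W$ is the sum of an affine map and a homogeneous polynomial of degree $k+1$ determined by $h$. The affine part vanishes by the bound on $W$. The limit is therefore unique, and $W_r\to W$ uniformly.
\end{proof}

\section{Corrugations near the lightlike set}\label{sec:corr}

We follow Nash's scheme of steps and stages, with corrugations in the form used by Theilli\`ere \cite{T}. The unit normal is unbounded near $LD$, so we use the unnormalized normal and the adjugate of the metric. This requires a single family of loops lying on ellipses, a parabola and hyperbolas. Its elliptic and hyperbolic members are, up to normalization, the loops of \cite{CDS} and \cite{B}.

\begin{lemma}\label{lem:loops}
There are smooth functions $\alpha(\tau,t)$ and $\beta(\tau,t)$ on $(-\infty,1)\times\R$, which are $2\pi$-periodic with mean zero in $t$, such that $2\alpha+\tau\alpha^2-\beta^2=-1$.
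\end{lemma}

\begin{proof}
The functions $\mathsf c(z):=\cosh\sqrt z$ and $\mathsf s(z):=\sinh\sqrt z/\sqrt z$ are entire, and $\mathsf c^2-z\,\mathsf s^2=1$. Let $\Phi(z)$ be the mean of $\mathsf c(z\cos^2t)$ over a period. In terms of Bessel functions, $\Phi(z)=I_0(\sqrt z)$ for $z\ge0$ and $\Phi(z)=J_0(\sqrt{-z})$ for $z\le0$. Hence $\Phi$ is an increasing diffeomorphism of $(-j_0^2,\infty)$ onto $(0,\infty)$ with $\Phi(0)=1$, where $j_0$ is the first positive zero of $J_0$. So there is a smooth positive function $b(\tau)$ with $\Phi(\tau b^2)=(1-\tau)^{-1/2}$. Put $s:=b(\tau)\cos t$ and
\[
 \alpha:=\frac{\sqrt{1-\tau}\;\mathsf c(\tau s^2)-1}{\tau},\qquad
 \beta:=\sqrt{1-\tau}\;s\,\mathsf s(\tau s^2).
\]
The numerator of $\alpha$ vanishes at $\tau=0$, so $\alpha$ is smooth. Its mean is zero by the choice of $b$, and $\beta$ changes sign under $t\mapsto t+\pi$. Finally, $(1+\tau\alpha)^2-\tau\beta^2=1-\tau$. This is the required identity for $\tau\ne0$, and hence for all $\tau$.
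\end{proof}

For an immersion $f$ and an orthonormal frame $E_1,\dots,E_n$ of the auxiliary metric, define $\nu$ by $\inner{\nu}{Y}=\det(df(E_1),\dots,df(E_n),Y)$. It depends only on the orientation of the frame, and
\begin{equation}\label{eq:nu}
 \inner{\nu}{df}=0,\qquad \inner{\nu}{\nu}=-\det g_f .
\end{equation}

\begin{lemma}\label{lem:step}
Let $f$ be a smooth immersion, $\mu:=\det g_f$, and let $\omega=a\,d\ell$ be a $1$-form as in Fact \ref{fact:nash}. Suppose that $\tau:=\adj(g_f)(\omega,\omega)<1$. Then there are smooth maps $f^\ep$ $(\ep>0)$, equal to $f$ outside the support of $a$, such that
\[
 f^\ep=f+O(\ep),\qquad g_{f^\ep}=g_f-\mu\,\omega^2+O(\ep),\qquad
 |df^\ep-df|\le C|\omega|+O(\ep).
\]
At each point, $C$ depends only on $n$ and on upper bounds for $|df|$, $|\omega|$, $|\tau|$ and $(1-\tau)^{-1}$ at that point.
\end{lemma}

\begin{proof}
Set $T:=df(\adj(g_f)\omega)$. Then $\inner{T}{df}=\mu\omega$, $\inner TT=\mu\tau$ and $\inner T\nu=0$. Let $\hat\alpha,\hat\beta$ be the primitives of $\alpha,\beta$ in $t$ which vanish at $t=0$. They are periodic. Put
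\[
 f^\ep:=f+\ep a\bigl(\hat\alpha(\tau,\ell/\ep)\,T+\hat\beta(\tau,\ell/\ep)\,\nu\bigr).
\]
Then $df^\ep=df+(\alpha T+\beta\nu)\otimes\omega+O(\ep)$. By \eqref{eq:nu},
\[
 g_{f^\ep}=g_f+\mu(2\alpha+\tau\alpha^2-\beta^2)\,\omega^2+O(\ep),
\]
and the assertions follow from Lemma \ref{lem:loops}.
\end{proof}

Now fix a subsolution $f_0$ with $g_{f_0}=g+\lambda P_0$, and set $U:=M\setminus LD$. For a symmetric form $Q$ on $T_xM$, the quotient
\[
 \Delta(x,Q):=\det(g+\lambda Q)/\lambda
\]
is a polynomial in $g$ and $Q$. It is thus defined on $LD$ as well, and $\Delta(x,0)=1$.

We claim that $\Delta(x,Q)>0$ when $0\le Q\le P_0(x)$. This is clear where $\lambda\ge0$. Where $\lambda<0$, we have $g_{f_0}\le g+\lambda Q\le g$. The lowest eigenvalue of $g$ is negative. The second lowest eigenvalue of $g_{f_0}$ is positive, since $f_0$ is an immersion into $\L^{n+1}$. Hence $g+\lambda Q$ is Lorentzian, which proves the claim.

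By local compactness, there are continuous functions $\delta_0:M\to(0,1]$ and $C_0:M\to[1,\infty)$ such that
\begin{equation}\label{eq:Delta}
 C_0^{-1}\le\Delta(x,Q)\le C_0
\end{equation}
whenever $Q$ is within distance $\delta_0(x)$ of the set $\{0\le Q'\le P_0(x)\}$.

\begin{lemma}\label{lem:stage}
There is a positive continuous function $C(x,R)$ on $M\times[0,\infty)$, increasing in $R$, with the following property. Let $f:U\to\L^{n+1}$ be smooth with $g_f=g+\lambda P$, where $P>0$ and either $P=P_0$ or $|P|\le\delta_0/2$. Then, for every positive continuous function $\kappa$ on $U$, there is a smooth map $\tilde f$ on $U$ with $g_{\tilde f}=g+\lambda\tilde P$ and
\[
 \tilde P>0,\qquad|\tilde P|<\kappa,\qquad|\tilde f-f|<\kappa,\qquad
 |d\tilde f-df|\le C(x,|df|)\,|P|^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose a smooth function $\vartheta:U\to(0,1)$ with $\vartheta|P|<\kappa/2$. By Fact \ref{fact:nash}, we can write $(1-\vartheta)P=\sum_j\varpi_j^2$ with $\varpi_j=a_jd\ell_j$. Starting from $f^{(0)}=f$, we construct maps $f^{(j)}$ with $g_{f^{(j)}}=g+\lambda P^{(j)}$, such that $P^{(j)}$ is close to $P-\sum_{i\le j}\varpi_i^2$.

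Given $f^{(j-1)}$, apply Lemma \ref{lem:step} with $\omega:=\Delta(x,P^{(j-1)})^{-1/2}\varpi_j$. Then $\mu\omega^2=\lambda\varpi_j^2$. Since $\det(g_{f^{(j-1)}}-\mu\omega^2)=\mu(1-\tau)$, we have
\[
 1-\tau=\Delta(x,P^{(j-1)}-\varpi_j^2)\big/\Delta(x,P^{(j-1)}) .
\]
The support of $a_j$ is compact in $U$. So we can choose $\ep$ to make the errors of the $j$-th step, including the error in $P^{(j)}$, smaller than $2^{-j}\rho$. Here $\rho$ is any positive continuous function on $U$ fixed in advance.

If $\rho<\delta_0/2$, then \eqref{eq:Delta} applies to both forms in the quotient above. Hence $C_0^{-2}\le1-\tau\le C_0^2$ and $|\omega|^2\le C_0\operatorname{tr}P$, and the induction continues. The sequence $f^{(j)}$ is locally eventually constant; let $\tilde f$ be its limit. Then $|\tilde P-\vartheta P|\le\rho$ and $|\tilde f-f|\le\rho$, which gives the first three assertions for small $\rho$.

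For the last one, take $\rho\le|P|^{1/2}$ and recall that $|P|\le|P_0|+1$. Each step changes the differential at $x$ by at most $C'(x,|df^{(j-1)}|)\,|P|^{1/2}$, where $C'$ is continuous on $M\times[0,\infty)$ and independent of $f$ and $\kappa$. The number of steps affecting a given point is bounded in terms of $n$. Iterating the bound that many times gives $C(x,R)$.
\end{proof}

\section{Compatible strips}\label{sec:strips}

\subsection{Strips in dimension $n\ge3$}
The following argument uses the classical correspondence between conformally flat metrics and spacelike hypersurfaces of the light cone \cite{Br}. Subscripts on $c$ and $L$ denote derivatives on $Z$, repeated indices are summed, and indices are raised with $B$.

\begin{proposition}\label{prop:strip}
Let $n\ge3$, let $A$ be non-degenerate, and let $(c,L)$ be a compatible strip. Then $c$ and $L$ are smooth, $g_L=B$, and $\xi:(Z,B)\to S$ is a conformal local diffeomorphism. Moreover, \eqref{eq:codazzi} holds for a unique $1$-form $\alpha$, and
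\begin{equation}\label{eq:dc}
 c_j=-A_j^kL_k+\alpha_jL .
\end{equation}
Conversely, let $n\ge4$, let $B$ be conformally flat, and let \eqref{eq:codazzi} hold. Then compatible strips exist locally.
\end{proposition}

\begin{proof}
The image of $d\xi$ lies in $\xi^\perp=dc(TZ)\oplus\R\xi$. So \eqref{eq:compat} says that
\begin{equation}\label{eq:wein}
 \phi\,d\xi\equiv-dc\circ\gamma^{-1}A\pmod{\xi}.
\end{equation}
Hence $\phi^2g_\xi=B$. The metric induced on $S$ is the round metric. By Fact \ref{fact:conf}, $\xi$ is smooth. Then so are $\phi$ and $L$, and $g_L=B$. Solving \eqref{eq:wein} for $dc$, we get \eqref{eq:dc} for some continuous $1$-form $\alpha$.

Now let $L$ be any smooth map into the light cone with $g_L=B$, and let $\alpha$ be any continuous $1$-form. Define a vector valued $1$-form $\sigma$ by $\sigma_j:=-A_j^kL_k+\alpha_jL$. Then
\begin{equation}\label{eq:sigma}
 \inner{\sigma_j}{L}=0,\qquad\inner{\sigma_j}{L_k}=-A_{jk},\qquad\inner{\sigma_i}{\sigma_j}=\gamma_{ij}.
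\end{equation}
The vector $\nabla_iL_k$ is orthogonal to every $L_l$, and $\inner{\nabla_iL_k}{L}=-B_{ik}$. Differentiating \eqref{eq:sigma} in the sense of distributions, we obtain
\begin{equation}\label{eq:dsigma}
 \inner{d\sigma}{L}=0,\qquad
 \inner{(d\sigma)_{ij}}{L_k}=-\nabla_iA_{jk}+\nabla_jA_{ik}+\alpha_jB_{ik}-\alpha_iB_{jk}.
\end{equation}
For $\sigma=dc$, this gives \eqref{eq:codazzi}. Its trace is $(n-2)\alpha_j=\nabla^iA_{ij}-\nabla_jA_i^i$. So $\alpha$ is unique and smooth, and $c$ is smooth by \eqref{eq:dc}.

For the converse, take a local conformal diffeomorphism $\xi$ into $S$, write $B=\phi^2g_\xi$, and set $L:=\phi\,\xi$. Then $g_L=B$. By \eqref{eq:codazzi} and \eqref{eq:dsigma}, $d\sigma$ is orthogonal to $L$ and to all $L_k$. Hence $d\sigma=\Omega\,L$ for a $2$-form $\Omega$. Applying $d$ and pairing with $L_k$, we find $\Omega\wedge B(\cdot,\partial_k)=0$ for all $k$. Since $\dim Z\ge3$, this forces $\Omega=0$. So $\sigma=dc$ locally, and $(c,L)$ is a compatible strip by \eqref{eq:sigma}.
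\end{proof}

\subsection{From strips to subsolutions}
Let $n\ge2$, let $A$ be definite, and let $(c,L)$ be a compatible strip. We work in the coordinates $(u,v)$ of Lemma \ref{lem:collar}, with $u$ in a relatively compact subset of $Z$. All error terms are uniform in $u$. Functions on $Z$ are extended so as to be independent of $v$. Let $N$ be the continuous lightlike normal field along $c$ with $\inner NL=1$.

The idea of passing through a subsolution adapted to a hypersurface is taken from the Euclidean extension problem \cite{HW,CS}. Here the extension is two-sided, because the required sign of $g_{f_0}-g$ changes across $Z$.

\begin{lemma}\label{lem:approx}
There is a $C^1$ immersion $\bar f$ near $v=0$, with $\bar f=c$ and $\bar f_v=L$ on $v=0$, such that
\begin{equation}\label{eq:approx}
 g_{\bar f}=g+o(v),\qquad \inner{\xi}{d\bar f}=\frac{v}{2\phi}\,dv+o(v).
\end{equation}
\end{lemma}

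\begin{proof}
Put $F(u,v):=c+vL+\frac14v^2N$. If $n\ge3$, the strip is smooth by Proposition \ref{prop:strip}, and $\inner{dL}{dc}=-A$. Then $\bar f:=F$ satisfies \eqref{eq:approx}.

Let $n=2$, and let $u$ be arclength, so that $A=\kappa_L\,du^2$. Now $F$ is only continuous. Fix $u_0$, and let $e:=c'$, $L$, $N$, $\phi$ and $\kappa_L$ denote values at $u_0$. By \eqref{eq:compat}, $\phi\,\xi'(u_0)\equiv-\kappa_Le$ modulo $L$. Hence
\begin{equation}\label{eq:Lexp}
 L(u_0+t)=L-t\kappa_Le+o(1)L+o(t).
\end{equation}
Write $c'(u_0+t)=(1+a_1)e+a_2L+a_3N$, where $a_i=o(1)$. Since $c'$ is orthogonal to $\xi$ at every point,
\[
 a_3=\phi\inner{c'(u_0+t)}{\xi(u_0)-\xi(u_0+t)}=t\kappa_L+o(t).
\]
The equation $(1+a_1)^2+2a_2a_3=1$ then gives $a_1=o(t)$. Thus
\begin{equation}\label{eq:cexp}
 c'(u_0+t)=e+t\kappa_LN+o(1)L+o(t).
\end{equation}
Consider the polynomial
\[
 \Pi(t,v):=c(u_0)+te+\tfrac12t^2\kappa_LN+vL-tv\kappa_Le+\tfrac14v^2N
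\]
and the remainder $E(t,v):=F(u_0+t,v)-\Pi(t,v)$. By \eqref{eq:Lexp} and \eqref{eq:cexp}, for $|t|\le|v|$ we have
\begin{equation}\label{eq:E}
 E=o(v)L+o(v^2),\qquad E_v=o(1)L+o(v).
\end{equation}

Choose $\rho\in C_c^\infty((-1,1))$ with $\int\rho=1$ and $\int s\rho=\int s^2\rho=0$. Define
\[
 \bar f(u,v):=\int F(u+vs,v)\,\rho(s)\,ds .
\]
This map is continuous, and it is smooth for $v\ne0$. There
\[
 \bar f_u=-\frac1v\int F\,\rho'\,ds,\qquad
 \bar f_v=\int F_v\,\rho\,ds-\frac1v\int F\,(s\rho)'\,ds ,
\]
with $F$ and $F_v$ evaluated at $(u+vs,v)$. The averaging reproduces $\Pi$. Applying these formulas to $E$ and using \eqref{eq:E}, we get at $(u_0,v)$
\[
 \bar f_u=(1-v\kappa_L)e+o(1)L+o(v),\qquad
 \bar f_v=L+\tfrac12vN+o(1)L+o(v).
\]
So $\bar f$ is $C^1$ across $v=0$, with the required $1$-jet there. As $L$ is lightlike and orthogonal to $e$, taking inner products gives \eqref{eq:approx}.
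\end{proof}

\begin{proposition}\label{prop:sub}
There is a subsolution $f_0$ near $v=0$ with $f_0=c$ and $df_0(\eta)=L$ on $v=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:approx}, there is a concave increasing continuous function $\epsilon$ on $[0,\infty)$, vanishing only at $0$, such that $g_{\bar f}-g=o(v\,\epsilon(|v|))$. Put
\[
 \psi(v):=\int_0^v\epsilon(|t|)\,dt,\qquad\chi(v):=\int_0^v\psi(t)\,dt .
\]
By concavity, $1\le v\psi'/\psi\le2$. Also $\psi=o(v)$ and $\chi=o(\psi)$. Choose the locally constant sign $\varsigma$ so that $-\varsigma A/\phi$ is positive definite. For a constant $b>0$ and a smooth map $V:Z\to\L^{n+1}$, set
\[
 f_0:=\bar f+\varsigma\,\psi(v)\,\xi+b\,\chi(v)\,V .
\]
This is a $C^1$ map with the same $1$-jet as $\bar f$ on $v=0$, and
\[
 df_0=d\bar f+\varsigma\psi'\,\xi\,dv+\varsigma\psi\,d\xi+b\psi\,V\,dv+o(\psi).
\]
Since $\inner\xi\xi=0$, the terms of $g_{f_0}$ which are quadratic in $df_0-d\bar f$ are $o(\psi)$. By \eqref{eq:compat}, we have $\inner{d\xi}{d\bar f}=-A/\phi+o(1)$. Together with \eqref{eq:approx}, this gives
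\[
 \frac{g_{f_0}-g}{\psi}=-\frac{2\varsigma}{\phi}A+2b\inner{V}{dc}\,dv
 +\Bigl(2b\inner VL+\frac{\varsigma\,v\psi'}{\phi\,\psi}\Bigr)dv^2+o(1).
\]
Take $b:=2\sup|\phi|^{-1}$. If $V$ is replaced by $N$, the right-hand side is uniformly positive definite for small $v$. The same therefore holds for a smooth $V$ uniformly close to $N$. Finally, $\psi/\lambda$ is positive for $v\ne0$ and tends to $0$ as $v\to0$. So $f_0$ is a subsolution.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Rigidity and flexibility}

\begin{proof}[Proof of Theorem \ref{thm:A}]
After a linear change of coordinates, we may assume that $g_p=g_0$ and $\eta=\partial_n$. Take $f(p)$ as the origin, and choose the coordinates of Section \ref{sec:korn} so that $df_p=D_0$. Then $q=\inner{f}{L(p)}$. We apply Proposition \ref{prop:korn}\,(b), after rescaling, with $k=1$ and $h$ the linear part of $g$. By \eqref{eq:second}, $\partial_i\partial_jW^n=\Gamma_{ij,n}(p)$. This proves (1).

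The same normalization can be made at every $x\in LD$ near $p$. The linear changes involved, and their inverses, are bounded independently of $x$. So Proposition \ref{prop:korn}\,(a) gives a constant $C$ such that
\begin{equation}\label{eq:unif}
 |\inner{f(x')-f(x)}{\xi(x)}|\le C|x'-x|^2
\end{equation}
for all $x\in LD$ and $x'\in M$ near $p$.

Fix $\ep\in(0,1]$. Put $r:=|x|$, $\zeta:=\xi(x)-\xi(p)$ and $x':=x+\ep rY$, where $|Y|\le1$. By \eqref{eq:unif} and (1),
\[
 \phi(p)\inner{f(x')-f(x)}{\zeta}=-\ep r\,\II_\eta(x,Y)+O(\ep^2r^2)+o(r^2).
\]
Also $f(x')-f(x)=\ep r\,(df_p(Y)+o(1))$. Hence, as $r\to0$,
\begin{equation}\label{eq:zeta}
 |\phi(p)\inner{df_p(Y)}{\zeta}+\II_\eta(x,Y)|\le C\ep r+o(r)+o(|\zeta|),
\end{equation}
uniformly in $Y$, with $C$ independent of $\ep$.

The vector $\zeta$ lies in $\R^n\times\{0\}$, which is transverse to $\xi(p)$. So the map $\zeta\mapsto\inner{df_p(\cdot)}{\zeta}$ is an isomorphism of $\R^n\times\{0\}$ onto $T_p^*M$. Thus \eqref{eq:zeta} first gives $\zeta=O(r)$. Since $\ep$ is arbitrary, it then gives (2).

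By the same isomorphism, the restriction of $\xi$ to a submanifold in $LD$ is differentiable at each point $p$. Its derivative is determined by $\II_\eta$, $\phi(p)$ and $df_p$, and so it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $d$ be the minimum of $1$ and the distance to $LD$. We first approximate $f_0$ on $U=M\setminus LD$ by a smooth immersion, in the fine $C^1$ topology. We can arrange that the map changes by less than $\min(\delta/2,d^2)$, that its differential changes by less than $d$, and that the new tensor $P$ lies between half and twice the old one. The result is a subsolution with the same $1$-jet on $LD$. Thus we may assume that $f_0$ is smooth on $U$.

Let $C(x,R)$ be as in Lemma \ref{lem:stage}, and put
\[
 R_1(x):=|df_0|+C(x,|df_0|)\,|P_0|^{1/2}.
\]
Choose positive continuous functions $\kappa_k$ $(k\ge1)$ on $U$ with
\[
 \kappa_k\le2^{-k-1}\min(\delta_0,\delta,d^2),\qquad
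 C(x,R_1+1)\,\kappa_k^{1/2}\le2^{-k}\min(1,|P_0|^{1/2}).
\]
Let $f_k$ be obtained from $f_{k-1}$ by Lemma \ref{lem:stage} with $\kappa=\kappa_k$. Then $|df_1|\le R_1$. By induction, for $k\ge1$,
\[
 |df_k|\le R_1+1,\qquad|df_{k+1}-df_k|\le2^{-k}\min(1,|P_0|^{1/2}).
\]
So $f_k$ converges in $C^1_{\rm loc}(U)$ to a map $f$ with $g_f=g$. It is an immersion, since $g$ is non-degenerate on $U$. Moreover,
\[
 |f-f_0|\le\tfrac12\min(\delta,d^2),\qquad
 |df-df_0|\le\bigl(C(x,|df_0|)+1\bigr)|P_0|^{1/2}.
\]
The right-hand side of the last inequality is continuous on $M$ and vanishes on $LD$. Hence $f$, extended by $f_0$ on $LD$, is $C^1$ on $M$, with $df=df_0$ on $LD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The strip of a $C^1$ isometric immersion is compatible by Theorem \ref{thm:A}. This direction needs no assumption on $A$. The converse follows from Proposition \ref{prop:sub} and Theorem \ref{thm:B}.
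\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $p$ be a non-degenerate lightlike point. By \eqref{eq:dlambda}, $\II_\eta\ne0$. So we can choose coordinates $(u,v)$ centered at $p$ with $v=\lambda$ and $\II_\eta(\partial_v,\partial_v)\ne0$ at $p$. Put
\[
 \tilde g:=g+v^3(du^2+dv^2).
\]
If $z$ is a function with $dz_p(\eta)\ne0$, then $\hat g:=\tilde g+dz^2$ is Riemannian near $p$. We shall make $\hat g$ flat to second order along the $u$-axis.

In this proof, determinants are taken in the coordinates $(u,v)$, and $K$ denotes Gaussian curvature. By Brioschi's formula, $(\det\hat g)^2K_{\hat g}$ is a polynomial in the jets of $\tilde g$ and $z$. Where $\tilde g$ is non-degenerate, the Gauss equation for the graph of $z$ shows that it equals
\[
 \det\tilde g\,\Bigl(\det\bigl(z_{ij}-\tilde\Gamma^k_{ij}z_k\bigr)+K_{\tilde g}\det\hat g\Bigr).
\]
Hence $(\det\hat g)^2K_{\hat g}=a\,z_{uu}+b$ everywhere, where $a$ and $b$ are smooth functions of $(u,v,z_u,z_v,z_{uv},z_{vv})$, and
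\[
 a=z_{vv}\det\tilde g-\sum\adj(\tilde g)^{kl}\,\tilde\Gamma_{22,l}\,z_k .
\]
At $p$, the coefficient $a$ is a non-zero multiple of $dz(\eta)\,\II_\eta(\partial_v,\partial_v)$. So $a\ne0$ there.

Take $z=z_0(u)+v\,z_1(u)$. Then $\Psi:=-b/a$ is a smooth function of $(u,v,z_0',z_1,z_1')$. Solve the system of ordinary differential equations
\[
 z_0''=\Psi|_{v=0},\qquad z_1''=\partial_v\Psi|_{v=0}
\]
near $u=0$, with initial values such that $dz_p(\eta)\ne0$. Then $z_{uu}-\Psi=O(v^2)$, and hence $K_{\hat g}=O(v^2)$.

In Fermi coordinates along the $u$-axis, we have $\hat g=ds^2+J^2dt^2$ and $J_{ss}=-K_{\hat g}J$. So $J=1-k(t)s+O(s^4)$ for some function $k$. Take a unit speed curve in $\R^2$ with curvature $k$. Its normal exponential map $\Phi(t,s)$ induces the metric
\[
 ds^2+(1-ks)^2dt^2=\hat g+O(v^4).
\]
Therefore the immersion $f_0:=(\Phi,z)$ into $\L^3$ satisfies $g_{f_0}=g+v^3(du^2+dv^2)+O(v^4)$. It is a subsolution near $p$. Theorem \ref{thm:B} gives a $C^1$ isometric immersion, which is an embedding on a smaller neighborhood.

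Now suppose that $du^2+(u^2-v^2)\,dv^2$ has a $C^1$ isometric immersion near the origin. Proposition \ref{prop:korn}\,(b) with $k=2$ gives polynomials $W^1,W^2$ with
\[
 W^1_u=0,\qquad W^1_v+W^2_u=0,\qquad 2W^2_v=u^2-v^2 .
\]
The first two equations imply $W^2_{uu}=0$, while the third implies $W^2_{uuv}=1$. This is a contradiction.
\end{proof}

\begin{example}\label{ex:strips}
Let $n=2$, and let $Z$ be an interval with arclength $u$ on which $\kappa_L\ne0$. Choose arbitrary continuous functions $\beta(u)$ and $\phi(u)\ne0$. Set
\[
 \theta:=-\int\frac{\kappa_L}{\phi}\,du,\qquad
 \xi:=(\cos\theta,\sin\theta,1),\qquad
 c:=\int\bigl((-\sin\theta,\cos\theta,0)+\beta\,\xi\bigr)\,du .
\]
Then $(c,\phi\,\xi)$ is a compatible strip. Up to a reflection, every compatible strip has this form. By Theorem \ref{thm:C}, the image of the lightlike set can be nowhere twice differentiable, although its lightlike Gauss map is always $C^1$. Thus Theorem \ref{thm:E}\,(1) fails for $n=2$.
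\end{example}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By Theorem \ref{thm:A}, a $C^1$ isometric immersion defines a compatible strip $(c,L)$. So (1) and (3) follow from Proposition \ref{prop:strip} and Theorem \ref{thm:C}.

(2) Let $(c,L)$ and $(\tilde c,\tilde L)$ be two compatible strips. Locally, $\tilde\xi\circ\xi^{-1}$ is a conformal map between open subsets of the $(n-1)$-sphere $S$. If $n\ge4$, it is a M\"obius transformation by Liouville's theorem. If $Z$ is compact, then $\xi$ and $\tilde\xi$ are coverings of $S$, and hence diffeomorphisms. So the same conclusion holds in that case.

M\"obius transformations of $S$ are induced by the Lorentz group. Thus, locally, $\tilde L$ is parallel to $\Lambda L$ for some $\Lambda\in\mathrm O(n,1)$. Both maps induce the metric $B$, so they agree after replacing $\Lambda$ by $-\Lambda$ if necessary. The values of $L$ on any open set span $\L^{n+1}$. Hence $\Lambda$ is locally unique, and so it is constant on $Z$. By \eqref{eq:dc}, $d\tilde c=\Lambda\,dc$.

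(4) Put $m:=n-1\ge2$. By Proposition \ref{prop:strip}, a compatible strip is smooth. It satisfies $\gamma_{ij}=\inner{c_i}{c_j}$ and $A_{ij}=\phi\inner{c_{ij}}{\xi}$. Here $\xi$ is one of the two normals of $c$ in $S$, and these are algebraic functions of $dc$. So the $k$-jet of $(\gamma,A)$ is one of two semi-algebraic functions of the $(k+2)$-jet of the $m+3$ functions $(c,\phi)$. The realizable $k$-jets therefore lie in a semi-algebraic set of dimension at most $(m+3)\binom{m+k+2}{m}$. The space of all $k$-jets of pairs has dimension $m(m+1)\binom{m+k}{m}$. Since $m(m+1)>m+3$, the second number is the larger for large $k$. The closure of a semi-algebraic set of positive codimension is nowhere dense.
\end{proof}

\begin{example}
Let $(Z,\gamma)$ be a Riemannian manifold of dimension at least $3$, and let $g=(1-2v)\gamma+v\,dv^2$. Then $A=B=\gamma$, and \eqref{eq:codazzi} holds with $\alpha=0$. So $g$ is locally the metric of a $C^1$ hypersurface of Lorentz-Minkowski space near $v=0$ if and only if $\gamma$ is locally conformally flat.
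\end{example}

\subsection{Closed hypersurfaces}

\begin{proof}[Proof of Corollary \ref{cor:F}]
The set $LD$ is a smooth hypersurface, and $\xi:LD\to S$ is $C^1$ by Theorem \ref{thm:A}. Both manifolds have dimension $n-1$, so Sard's theorem gives a regular value $\xi_0$. Let $p$ be a minimum point of $\inner f{\xi_0}$. Then $df_p(T_pM)=\xi_0^\perp$, so $p\in LD$ and $\xi(p)=\xi_0$. By Theorem \ref{thm:A}\,(1), $\II_\eta$ is semi-definite at $p$.

Let $X$ be in the kernel of $\II_\eta$. By \eqref{eq:dlambda}, $X$ is tangent to $LD$. By Theorem \ref{thm:A}\,(2), $d\xi_p(X)=0$. Hence $X=0$, and $\II_\eta$ is definite.

In particular, $p$ is of the first kind. If $n=2$, then $\kappa_L(p)>0$. In the coordinates of Lemma \ref{lem:collar}, the Gaussian curvature is $-\kappa_L/(2v^2)+O(1/v)$. This tends to $-\infty$ at $p$.
\end{proof}

\begin{example}
Let $t$ be the latitude and $\vartheta$ the longitude on $S^2$, and consider
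\[
 g=r(t)^2d\vartheta^2-\cos2t\,dt^2 .
\]
For $r=\cos t$, this is the metric induced on the Euclidean unit sphere in $\L^3$. Modify $r$ near $t=\pm\pi/4$, keeping it positive, so that it is constant in a neighborhood of each of these values. Then $A=0$ on $LD$. By Corollary \ref{cor:F}, $g$ has no $C^1$ isometric immersion into $\L^3$. There is no obstruction at the level of tangent bundles: rescaling the image of $\partial_\vartheta$ in the differential of the unit sphere gives an injective isometric bundle map.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:G}]
The set $LD$ is the inverse image of two parallels under the Euclidean Gauss map. So it consists of two $(n-1)$-spheres. Along them, $\II_\eta=\inner{d^2f}{L}$ is a non-zero multiple of the Euclidean second fundamental form, and hence is definite. Thus all lightlike points are of the first kind, $A$ is definite, and Theorem \ref{thm:E}\,(2) gives the first assertion.

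For the second, choose the orientation so that $h:=\inner{d\nu}{df}$ is positive definite, where $\nu$ is as in \eqref{eq:nu}. Set $f_t:=f+t\lambda^3\nu$. Then
\[
 g_{f_t}-g_f=2t\lambda^3h+O(t^2\lambda^4).
\]
So $f_t$ is a subsolution for small $t>0$. Apply Theorem \ref{thm:B} to it with $\delta:=|f_t-f|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} A.~Boukholkhal, \emph{$C^1$-isometric embeddings of Riemannian spaces in Lorentzian spaces}, arXiv:2407.19333.
\bibitem{Br} H.~W.~Brinkmann, \emph{On Riemann spaces conformal to Euclidean space}, Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 1--3.
\bibitem{CS} W.~Cao and L.~Sz\'ekelyhidi Jr., \emph{$C^{1,\alpha}$ isometric extensions}, Comm. Partial Differential Equations \textbf{44} (2019), 613--636.
\bibitem{CDS} S.~Conti, C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, Abel Symp. \textbf{7}, Springer, 2012, 83--116.
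\bibitem{CDM} S.~Conti, G.~Dolzmann and S.~M\"uller, \emph{Korn's second inequality and geometric rigidity with mixed growth conditions}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 437--454.
\bibitem{DL} C.~De Lellis, \emph{The masterpieces of John Forbes Nash Jr.}, in: The Abel Prize 2013--2017, Springer, 2019.
\bibitem{DI} C.~De Lellis and D.~Inauen, \emph{$C^{1,\alpha}$ isometric embeddings of polar caps}, Adv. Math. \textbf{363} (2020), 106996.
\bibitem{G} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem{H} A.~Honda, \emph{Isometric deformations of mixed type surfaces in Lorentz-Minkowski space}, arXiv:1908.01967.
\bibitem{HST} A.~Honda, K.~Saji and K.~Teramoto, \emph{Mixed type surfaces with bounded Gaussian curvature in three-dimensional Lorentzian manifolds}, Adv. Math. \textbf{365} (2020), 107036.
\bibitem{HW} N.~Hungerb\"uhler and M.~Wasem, \emph{The one-sided isometric extension problem}, Results Math. \textbf{71} (2017), 749--781.
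\bibitem{I} D.~Inauen, \emph{Flexibility of codimension one $C^{1,\theta}$ isometric immersions}, arXiv:2603.08382.
\bibitem{J} F.~John, \emph{Rotation and strain}, Comm. Pure Appl. Math. \textbf{14} (1961), 391--413.
\bibitem{Ko} M.~Kossowski, \emph{Pseudo-Riemannian metric singularities and the extendability of parallel transport}, Proc. Amer. Math. Soc. \textbf{99} (1987), 147--154.
\bibitem{Ku} N.~H.~Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.
\bibitem{LS} T.~Liimatainen and M.~Salo, \emph{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. \textbf{21} (2014), 341--361.
\bibitem{N} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.
\bibitem{NN} I.~Newell and L.~Nguyen, \emph{Cartan's and Gauss's equations and rigidity theorems for isometric embeddings in low Sobolev regularity}, arXiv:2607.02412.
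\bibitem{R} N.~E.~Rieger, \emph{Embedding signature-changing manifolds: a braneworld and Kaluza-Klein perspective}, arXiv:2508.08662.
\bibitem{T} M.~Theilli\`ere, \emph{Convex integration theory without integration}, Math. Z. \textbf{300} (2022), 2737--2770.
\end{thebibliography}

\end{document}
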